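\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem*{theorem}{Main Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[A short proof of the existence of vortex pairs]
{A short proof of the existence of corotating and counter-rotating vortex pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hmidi and Mateu proved that the Euler equations and the $(\mathrm{SQG})_\alpha$
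equations, $\alpha\in(0,1)$, admit corotating and counter-rotating pairs of small
strictly convex patches. We give a short, self-contained proof which treats all the
cases at once. In a Wiener algebra of functions of two angles, the contour dynamics
functional is a composition of bounded linear maps, products and power series. Its
linearization is diagonal, and is invertible because $|\sin n\eta|\le n|\sin\eta|$.
No estimate on singular integrals and no computation with special functions is
needed. The boundaries obtained are real analytic, and a change of norm extends the
argument to $\alpha\in[1,2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with rigidly moving solutions of the generalized surface
quasi-geostrophic equations
\begin{equation}\label{sqg}
\left\{\begin{array}{l}
\partial_t\theta+v\cdot\nabla\theta=0,\quad (t,x)\in\RR_+\times\RR^2,\\
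v=-\nabla^\perp(-\Delta)^{-1+\frac\alpha2}\theta,\\
\theta_{|t=0}=\theta_0,
\end{array}\right.
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$ and $\alpha\in[0,2)$. This family, studied
in \cite{CFMR}, contains the Euler equations ($\alpha=0$) and the SQG equation
($\alpha=1$). Up to an additive constant, which does not affect $v$, the kernel of
$(-\Delta)^{-1+\frac\alpha2}$ is $\frac{\widehat C_\alpha}{2\pi}k(|x|)$, with
\[
k(r)=\begin{cases}-\log r,&\alpha=0,\\[2pt]
\dfrac{r^{-\alpha}-1}{\alpha},&\alpha\in(0,2),\end{cases}
\qquad\quad
\widehat C_\alpha=2^\alpha\,\frac{\Gamma(1+\frac\alpha2)}{\Gamma(1-\frac\alpha2)}.
\]

Patches that move without changing shape are called V-states. Single rotating
patches close to the disc were computed by Deem and Zabusky \cite{DZ}. They were
constructed by bifurcation in \cite{Bur} for $\alpha=0$ and in \cite{CCG,HH} for
$\alpha>0$, and their boundaries are analytic \cite{CCG2}. Steady pairs of Euler
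patches were found numerically in \cite{DZ,Pie,SS}. Keady \cite{Kea} and Turkington
\cite{Tur} then obtained such pairs by variational methods, which say little about
the shape of each patch.

Hmidi and Mateu \cite{HM} constructed strictly convex pairs for every
$\alpha\in[0,1)$, by desingularizing two point vortices in the contour dynamics
equation and applying the implicit function theorem. Their method was carried over
to asymmetric pairs \cite{HH2}, to polygons \cite{Gar1} and, by Hassainia and Wheeler
\cite{HW}, to general nondegenerate equilibria of point vortices. The Eulerian
branches were continued globally in \cite{GH}. Cao, Qin, Zhan and Zou \cite{CQZZ}
treated $\alpha\in[1,2)$ with polar coordinates and Sobolev spaces, and obtained
$C^\infty$ boundaries. Garc\'ia's recent survey \cite{Gar2} gives a streamlined
account of the Eulerian theory, including the corotating pairs.

Our purpose is to give a much shorter proof of the theorem of \cite{HM}. Identify
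$\RR^2$ with $\CC$ and let $d>2$, $\EE\in(0,1)$ and $\delta\in\{\pm1\}$. Given a simply
connected domain $D_1$ with $0\in D_1\subset\{|x|<2\}$, set
\begin{equation}\label{data}
\theta_{0,\EE}=\frac1{\EE^2}\chi_{D_1^\EE}+\frac\delta{\EE^2}\chi_{D_2^\EE},\qquad
D_1^\EE=\EE D_1,\qquad D_2^\EE=2d-D_1^\EE .
\end{equation}
This datum generates a \emph{corotating pair} with angular velocity $\Omega$ if
$\delta=1$ and $\theta_{0,\EE}\big(d+e^{-i\Omega t}(x-d)\big)$ is a weak solution of
\eqref{sqg}. It generates a \emph{counter-rotating pair} with speed $U$ if
$\delta=-1$ and $\theta_{0,\EE}(x-iUt)$ is a weak solution.

\begin{theorem}
Let $\alpha\in[0,1)$ and $d>2$. There is $\EE_0>0$ such that, for each
$\EE\in(0,\EE_0]$ and $\delta\in\{\pm1\}$, one can find a strictly convex domain
$D_1^\EE$ as in \eqref{data}, with real analytic boundary, such that:
\begin{enumerate}
\item if $\delta=1$, then $\theta_{0,\EE}$ generates a corotating pair, with
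$\Omega=\dfrac{\widehat C_\alpha}{(2d)^{2+\alpha}}+O(\EE)$;
\item if $\delta=-1$, then $\theta_{0,\EE}$ generates a counter-rotating pair, with
$U=\dfrac{\widehat C_\alpha}{2(2d)^{1+\alpha}}+O(\EE)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem is stated in \cite{HM} with boundaries of class $C^1$. Analyticity is
mentioned as an expectation there and in \cite{HW}. Here it is built into the
function spaces. We also recover the local uniqueness and the nontriviality of the
curve of solutions, see Proposition~\ref{p:curve}.
\end{remark}

\begin{remark}
Section~\ref{s:sing} extends the result to $\alpha\in[1,2)$, where existence is due
to \cite{CQZZ}. That section is not used in the proof of the Main Theorem.
\end{remark}

Let us describe the proof. We keep the general plan of \cite{HM}: perturb the disc in
the boundary equation, and use the speed of the pair to control the first Fourier
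mode. The three long steps of that paper are replaced as follows.

\smallskip
\emph{Regularity of the functional.} In \cite{HM}, as in \cite{CQZZ,Gar2}, the singular
integrals occurring in the functional and in its derivatives are estimated term by
term in H\"older or Sobolev norms. We write instead a chord of the boundary as the
corresponding chord of the circle times $1+Qh$, where $h$ is the perturbation and $Q$
is linear. By a finite geometric sum, $Q$ is bounded with values in a Banach algebra
of functions of two angles. The singularity is then a fixed integrable weight, and
the functional is smooth by the chain rule.

\emph{The limit $\EE\to0$.} In \cite{HM,HW,CQZZ} the perturbation and the equation are
divided by a power of $\EE$, and the resulting singularity has to be removed. We do
not divide. At the scale of one patch, the other patch and the rigid motion are both
small terms, so we perturb a single disc at rest.

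\emph{Inversion of the linearized operator.} In \cite{HM} the eigenvalues are computed
with the Gamma function, and their asymptotic expansion is used to invert a
multiplier on H\"older spaces. With $\ell^1$ norms a lower bound is enough, and one
integration by parts provides it.

\smallskip
Several ingredients are borrowed. Polar graphs are used for V-states in
\cite{CCG,CQZZ,Gar2}. Linearizing in the shape and the speed together, rather than
eliminating the speed first, is done in \cite{HW}. The use of analytic Wiener algebras
to sum the series arising in an interface problem goes back to the work of Duchon and
Robert \cite{DR} on vortex sheets, see also \cite{Amb}. Finally, the numbers $\mu_n$
below are, up to a constant factor, the angular velocities of \cite{Bur,CCG,HH}, so
their positivity is known. Another approach to them that avoids special functions,
due to Hmidi, Xue and Xue and based on complete monotonicity, is presented in
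\cite[Chapter 7]{Hm}. No result from these works is used in the proofs.

Section~\ref{s:prelim} introduces the function spaces. In Section~\ref{s:model} both
types of pairs are reduced to one equation, which is solved in Section~\ref{s:exist}.

\medskip
\noindent{\bf Notation.} Functions of the angles $s,\eta$ are $2\pi$-periodic, a prime
denotes $\partial_s$, and integrals without limits are over $\eta\in(0,2\pi)$. For a
function $f(s)$ we write $\tilde f(s,\eta)=f(s+\eta)$. We set
$\sigma=|e^{i\eta}-1|$, so that $\sigma^2=2(1-\cos\eta)$. The letters $c,C$ denote
positive constants depending only on $\alpha$.

\section{Preliminaries and background}\label{s:prelim}

The logarithmic and the power kernels can be handled together, because both satisfy
\begin{equation}\label{k}
k(r\rho)=k(r)+r^{-\alpha}k(\rho)\qquad\text{and}\qquad
\partial_\eta\big[k(\sigma)\big]=-\sigma^{-2-\alpha}\sin\eta .
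\end{equation}
For a complex number $q$ with $|q|<1$ we put $\kappa(q)=k(|1+q|)$.

Let $\cA$ be the space of complex functions
\[
u(s,\eta)=\sum_{n,m\in\ZZ}u_{n,m}\,e^{i(ns+m\eta)}\qquad\text{with}\qquad
\|u\|=\sum_{n,m\in\ZZ}2^{|n|}|u_{n,m}|<\infty .
\]
Since $2^{|n+j|}\le2^{|n|}2^{|j|}$, this is a commutative Banach algebra. We have
$\sup|u|\le\|u\|=\|\overline u\|$, and $\|\tilde f\|=\|f\|$ if $f$ depends only on
$s$. Smoothness of maps between Banach spaces is always meant over $\RR$.

\begin{lemma}\label{l:alg}
The following properties hold.
\begin{enumerate}
\item If $g\in L^1(0,2\pi)$, then $u\mapsto\int g(\eta)u(\cdot,\eta)\,d\eta$ is a
bounded linear operator on $\cA$.
\item The map $q\mapsto\kappa(q)$ is smooth from the open unit ball of $\cA$ to $\cA$,
and
\begin{equation}\label{kappa}
\kappa(q)=-\Re q+\frac{2+\alpha}4\Re(q^2)+\frac\alpha4|q|^2+O(\|q\|^3).
\end{equation}
\end{enumerate}
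\end{lemma}

\begin{proof}
{\bf(i)} The image of $e^{i(ns+m\eta)}$ is $e^{ins}$ times a number of modulus at most
$\|g\|_{L^1}$.

{\bf(ii)} According as $\alpha=0$ or $\alpha>0$, the function $\kappa(q)$ equals
\[
-\tfrac12\log(1+q)-\tfrac12\log(1+\overline q)\qquad\text{or}\qquad
\tfrac1\alpha\big[(1+q)^{-\frac\alpha2}(1+\overline q)^{-\frac\alpha2}-1\big].
\]
The logarithmic and binomial series have radius of convergence $1$, so they define
smooth maps on the open unit ball of $\cA$. Their first terms give \eqref{kappa}.
\end{proof}

The unknown and the equation will belong to the real Banach spaces
\begin{align*}
X&=\Big\{h=\sum_{n\ge2}h_n\cos ns:\ h_n\in\RR,\ \
\|h\|_X=\sum_{n\ge2}n2^n|h_n|<\infty\Big\},\\
Y&=\Big\{g=\sum_{n\ge1}g_n\sin ns:\ g_n\in\RR,\ \
\|g\|=\sum_{n\ge1}2^n|g_n|<\infty\Big\}.
\end{align*}
Thus $Y$ consists of the elements of $\cA$ that are real, independent of $\eta$ and odd
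in $s$. Note also that $2\|h\|\le\|h'\|=\|h\|_X$. Let $B$ be the open unit ball of $X$.
To $h\in B$ we associate the curve
\[
z(s)=\big(1+h(s)\big)e^{is}.
\]

\begin{lemma}\label{l:curve}
Let $h\in B$.
\begin{enumerate}
\item The curve $z$ is real analytic and bounds a strictly convex domain $D_1$ with
$0\in D_1\subset\{|x|<2\}$.
\item We have $|\tilde z-z|=\sigma\,|1+Qh|$, where $Q:X\to\cA$ is a linear operator
satisfying
\[
\|Qh\|\le\|h\|_X\qquad\text{and}\qquad\Re Qh=\tfrac12(h+\tilde h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf(i)} The coefficients of $h$ decay exponentially, so $h$ is analytic. For $n\ge2$
we have $n2^n\ge8$ and $n2^n\ge2n^2$, whence $|h|\le\frac18$ and $|h''|\le\frac12$. So
$z$ is a regular simple closed curve around the origin, with polar radius
$r=1+h\in[\frac78,\frac98]$. Its curvature has the sign of $r(r-r'')+2r'^2$, which is
positive.

{\bf(ii)} We have $\tilde z-z=e^{is}(e^{i\eta}-1)(1+Qh)$ with
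\[
Qh=\frac{e^{i\eta}\tilde h-h}{e^{i\eta}-1}=\tilde h+\frac{\tilde h-h}{e^{i\eta}-1}.
\]
The formula for the real part follows from $\Re\frac1{e^{i\eta}-1}=-\frac12$. For
$n\in\ZZ$,
\[
Q(e^{ins})=e^{ins}\,\frac{e^{i(n+1)\eta}-1}{e^{i\eta}-1},
\]
and the quotient is a sum of $|n+1|$ terms of the form $\pm e^{im\eta}$. Hence
$\|Q(\cos ns)\|\le2^n\,\frac{(n+1)+(n-1)}2=n2^n$ for $n\ge2$, which is the desired
bound.
\end{proof}

\section{Steady vortex pairs model}\label{s:model}

In this section and the next one, $\alpha\in[0,1)$. Let $h\in B$, let $D_1$ be the domain
of Lemma~\ref{l:curve}, and let $v_0$ be the velocity of the datum \eqref{data}. This
field is divergence free. It is also continuous, because the gradient of the kernel
is locally integrable. The rigid motions under consideration are the flows of
\[
w(x)=i\Omega(x-d)\quad\text{if }\delta=1,\qquad\quad w(x)=iU\quad\text{if }\delta=-1 .
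\]
The law $\theta\mapsto v$ commutes with rotations and translations. Hence
$\theta_{0,\EE}$, carried by the flow of $w$, is a weak solution of \eqref{sqg} exactly
when $\operatorname{div}\big((v_0-w)\theta_{0,\EE}\big)=0$. By the divergence theorem,
this means that $v_0-w$ is tangent to $\partial D_1^\EE$ and to $\partial D_2^\EE$. Now
$\theta_{0,\EE}(2d-x)=\delta\,\theta_{0,\EE}(x)$, and therefore
$(v_0-w)(2d-x)=-\delta\,(v_0-w)(x)$. So tangency on the first boundary implies
tangency on the second, and the problem reduces to
\begin{equation}\label{tangent}
\Im\big\{\overline{z'}\,(v_0-w)(\EE z)\big\}=0 .
\end{equation}

By Green's formula, the velocity induced by $\chi_D$ at a point $x$ is the complex
integral $\frac{\widehat C_\alpha}{2\pi}\oint_{\partial D}k(|x-y|)\,dy$. Our two
boundaries are positively parametrized by $\EE z$ and $2d-\EE z$. Setting
\[
a=\frac\EE{2d},
\]
and using \eqref{k} together with $\int\tilde z'\,d\eta=0$, we find
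\begin{align*}
v_0(\EE z)&=\frac{\widehat C_\alpha}{2\pi\EE}\int\Big[k\big(\EE|\tilde z-z|\big)
-\delta\,k\big(2d\,|1-a(z+\tilde z)|\big)\Big]\tilde z'\,d\eta\\
&=\frac{\widehat C_\alpha}{2\pi\EE^{1+\alpha}}\int\Big[k\big(|\tilde z-z|\big)
-\delta a^\alpha\kappa\big(-a(z+\tilde z)\big)\Big]\tilde z'\,d\eta .
\end{align*}
We measure the speed in the same unit, and define $\lambda\in\RR$ by
\begin{equation}\label{lambda}
\frac{\widehat C_\alpha}{2\pi\EE^{1+\alpha}}\,\lambda=
\begin{cases}\Omega d,&\delta=1,\\ U,&\delta=-1.\end{cases}
\end{equation}
In both cases
$w(\EE z)=-\frac{\widehat C_\alpha}{2\pi\EE^{1+\alpha}}\,
i\delta\lambda\big(1-(1+\delta)az\big)$. Therefore \eqref{tangent} is equivalent to
\begin{equation}\label{G}
G(a,\lambda,h)\equiv S(h)+\delta\lambda R(a,h)-\delta a^\alpha I(a,h)=0,
\end{equation}
where, with $P(h)=\Im(\overline{z'}\,\tilde z')$,
\begin{align*}
S(h)&=\int k\big(|\tilde z-z|\big)P(h)\,d\eta,\\
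R(a,h)&=\Re\big\{\overline{z'}\,\big(1-(1+\delta)az\big)\big\},\\
I(a,h)&=\int\kappa\big(-a(z+\tilde z)\big)P(h)\,d\eta .
\end{align*}
These terms come from the patch itself, the rigid motion and the other patch,
respectively. They all make sense at $a=0$, where $I(0,h)=0$. For $\alpha=0$ the factor
$a^\alpha$ is identically $1$.

\section{Existence of corotating and counter-rotating vortex pairs}\label{s:exist}

We check that $G$ is regular, invert its linearization at the origin, and conclude by
the contraction principle.

\subsection{Regularity of the functional $G$}

\begin{proposition}\label{p:reg}
The maps $S$, $R$ and $I$ are smooth from $(-\frac16,\frac16)\times B$ to $Y$. Moreover,
as $a\to0^+$,
\begin{equation}\label{disc}
\delta\,G(a,\lambda,0)=(\pi a^{1+\alpha}-\lambda)\sin s
+\frac{2+\alpha}2\,\pi a^{2+\alpha}\sin2s+O(a^{3+\alpha})
\end{equation}
in $Y$, with a remainder independent of $\lambda$.
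\end{proposition}

\begin{proof}
By \eqref{k} and Lemma~\ref{l:curve},
\begin{equation}\label{S}
S(h)=\int k(\sigma)\,P(h)\,d\eta+\int\sigma^{-\alpha}\,\kappa(Qh)\,P(h)\,d\eta ,
\end{equation}
and the weights $k(\sigma)$ and $\sigma^{-\alpha}$ are integrable since $\alpha<1$. The
functions $z,\tilde z,z',\tilde z'$ and $Qh$ are continuous affine functions of
$h\in X$ with values in $\cA$. For $h\in B$ and $|a|<\frac16$ we have $\|Qh\|<1$ and
$\|z\|\le2(1+\|h\|)\le3$, so that $\|a(z+\tilde z)\|<1$. Lemma~\ref{l:alg} and the chain
rule now show that $S$, $R$ and $I$ are smooth with values in $\cA$.

As $h$ is even, the substitution $(s,\eta)\to(-s,-\eta)$ turns $z,\tilde z$ into their
conjugates and $z',\tilde z'$ into minus their conjugates. It thus preserves
$|\tilde z-z|$ and $\kappa(-a(z+\tilde z))$, and changes the signs of $P$ and $R$. So the
real functions $S$, $R$ and $I$ are odd in $s$ and belong to $Y$.

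For $h=0$ we have $P=\sin\eta$, hence $S(0)=\int k(\sigma)\sin\eta\,d\eta=0$. Also
$R(a,0)=-\sin s$. Finally, apply \eqref{kappa} with $q=-ae^{is}(1+e^{i\eta})$. The term
$|q|^2$ is even in $\eta$ and does not contribute to $I$. Since
$\int e^{im\eta}\sin\eta\,d\eta$ equals $i\pi$ for $m=1$ and $0$ for $m=0,2$, we get
\[
I(a,0)=-\pi a\sin s-\frac{2+\alpha}2\,\pi a^2\sin2s+O(a^3).
\]
This proves \eqref{disc}.
\end{proof}

\subsection{The linearized operator}

\begin{proposition}\label{p:lin}
The operator $L=\partial_{(\lambda,h)}G(0,0,0)$ is an isomorphism from $\RR\times X$ onto
$Y$. It is given by
\begin{equation}\label{L}
L(\lambda,h)=-\delta\lambda\sin s-\sum_{n\ge2}n\mu_nh_n\sin ns,
\end{equation}
where
\begin{equation}\label{mu}
\mu_n=\int\frac{\sin\eta}{\sigma^{2+\alpha}}\Big(\sin\eta-\frac{\sin n\eta}n\Big)d\eta
\ \ge\ \frac1{64}\qquad(n\ge2).
\end{equation}
\end{proposition}

\begin{proof}
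Since $I(0,h)=0$ and $R(0,0)=-\sin s$, we have
$L(\lambda,h)=-\delta\lambda\sin s+\partial_hS(0)h$. From $z'=ie^{is}(1+h-ih')$ we get
\begin{align*}
P(h)&=\Im\big\{e^{i\eta}(1+h+ih')(1+\tilde h-i\tilde h')\big\}\\
&=\sin\eta+(h+\tilde h)\sin\eta+(h'-\tilde h')\cos\eta+O(\|h\|_X^2),
\end{align*}
while $\kappa(Qh)=-\frac12(h+\tilde h)+O(\|h\|_X^2)$ by \eqref{kappa} and
Lemma~\ref{l:curve}. Thus \eqref{S} gives
\[
\partial_hS(0)h=\int\Big(k(\sigma)-\tfrac12\sigma^{-\alpha}\Big)\sin\eta\;(h+\tilde h)\,d\eta
+\int k(\sigma)\cos\eta\;(h'-\tilde h')\,d\eta .
\]
By \eqref{k}, the function $\big(k(\sigma)-\frac12\sigma^{-\alpha}\big)\sin\eta$ is the
derivative of $k(\sigma)(1-\cos\eta)$, which vanishes at $0$ and $2\pi$. So the first
integral equals $-\int k(\sigma)(1-\cos\eta)\,\tilde h'\,d\eta$, and
\[
\partial_hS(0)h=\int k(\sigma)\big(h'\cos\eta-\tilde h'\big)\,d\eta .
\]
As $\sigma$ is even in $\eta$, this operator sends $\cos ns$ to $-n\mu_n\sin ns$, with
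\[
\mu_n=\int k(\sigma)(\cos\eta-\cos n\eta)\,d\eta .
\]
Integrating by parts with \eqref{k} gives the integral in \eqref{mu}. Its integrand is
nonnegative, because $|\sin n\eta|\le n|\sin\eta|$. For $n\ge2$ and
$\eta\in[\frac\pi3,\frac{2\pi}3]$ it is at least
$\frac1{16}\cdot\frac{\sqrt3}2\cdot\frac{\sqrt3-1}2>\frac1{64}$, and this interval has
length greater than $1$. This proves \eqref{L} and \eqref{mu}.

The operator $L$ is bounded by Proposition~\ref{p:reg}. Given $g\in Y$, the equation
$L(\lambda,h)=g$ has the unique solution $\lambda=-\delta g_1$, $h_n=-g_n/(n\mu_n)$, and
$|\lambda|+\|h\|_X\le64\,\|g\|$.
\end{proof}

\subsection{Proof of the Main Theorem}

We equip $\RR\times X$ with the norm $|(\lambda,h)|=|\lambda|+\|h\|_X$. The next statement
describes all the small solutions of \eqref{G}.

\begin{proposition}\label{p:curve}
There are $\rho\in(0,1)$ and $a_0\in(0,\frac16)$ such that, for $\delta=\pm1$ and
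$a\in[0,a_0]$, the following holds.
\begin{enumerate}
\item Equation \eqref{G} has exactly one solution $(\lambda^a,h^a)$ of norm at most $\rho$,
and this solution depends continuously on $a$.
\item We have $|\lambda^a-\pi a^{1+\alpha}|+\|h^a\|_X\le Ca^{2+\alpha}$.
\item If $a>0$, then $h^a\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $p=(\lambda,h)$ and $T_a(p)=p-L^{-1}G(a,p)$. By Proposition~\ref{p:reg}, both
$T_a(p)$ and $\partial_pT_a(p)$ are continuous in $(a,p)$, and they vanish at $(0,0)$. We
may therefore choose $\rho$, and then $a_0$, so that for $a\in[0,a_0]$ the map $T_a$ is
$\frac12$-Lipschitz on the ball $\{|p|\le\rho\}$ and $|T_a(0)|\le\rho/2$. It then has a
unique fixed point $p^a=(\lambda^a,h^a)$ in this ball. For any $p$ in the ball we have
$|p^a-p|\le\frac12|p^a-p|+|T_a(p)-p|$, that is,
\[
|p^a-p|\le2\,|L^{-1}G(a,p)| .
\]
Taking $p=p^b$ and letting $a\to b$ gives the continuity in (i). Taking
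$p=(\pi a^{1+\alpha},0)$, which lies in the ball if $a_0$ is small, and using \eqref{disc}
gives (ii). Finally, for small $a>0$ the coefficient of $\sin2s$ in \eqref{disc} is
nonzero whatever $\lambda$ is. This gives (iii), after decreasing $a_0$ if necessary.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\EE_0=\min(2da_0,\frac12)$. For $\EE\in(0,\EE_0]$ put $a=\EE/(2d)$, let $D_1$ be the
domain bounded by the curve $(1+h^a(s))e^{is}$, and define $\Omega$ or $U$ by
\eqref{lambda} with $\lambda=\lambda^a$. By Lemma~\ref{l:curve}, the domain
$D_1^\EE=\EE D_1$ is of the form required in \eqref{data}, is strictly convex and has a
real analytic boundary. By Section~\ref{s:model}, $\theta_{0,\EE}$ generates a corotating
pair if $\delta=1$ and a counter-rotating pair if $\delta=-1$. By
Proposition~\ref{p:curve}(ii), the left-hand side of \eqref{lambda} equals
$\frac{\widehat C_\alpha}{2(2d)^{1+\alpha}}+O(\EE)$, which gives the stated values of
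$\Omega$ and $U$.
\end{proof}

\section{Extension to the case $\alpha\in[1,2)$}\label{s:sing}

For $\alpha\ge1$ the tangential velocity is infinite on the boundary. As in
\cite{CCG,CQZZ}, patch solutions are then defined through the contour dynamics
equation, with $\tilde z'$ replaced by $\tilde z'-z'$ in the self-induced velocity. Since
$\Im\{\overline{z'}(\tilde z'-z')\}=P(h)$, the equation of the pairs is still \eqref{G}.

\begin{proposition}
With this notion of solution, the Main Theorem also holds for $\alpha\in[1,2)$.
\end{proposition}

\begin{proof}
Set $\nu_n=1+\int\sigma^{-\alpha}|e^{in\eta}-1|\,d\eta$, which is finite, and redefine $X$
by the stronger norm $\|h\|_X=\sum_{n\ge2}n2^n\nu_n|h_n|$. Lemmas~\ref{l:alg}
and~\ref{l:curve} and the treatment of $R$ and $I$ are unaffected. Only two points need
to be checked again.

\smallskip
\emph{Smoothness of $S$.} If $|g(\eta)|\le C\sigma^{-\alpha}$, $u\in\cA$ and
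$f=\sum f_ne^{ins}$, then
\[
\Big\|\int g\,u\,(\tilde f-f)\,d\eta\Big\|\le C\,\|u\|\,\|f\|_\nu,\qquad
\|f\|_\nu=\sum_{n\in\ZZ}2^{|n|}\nu_n|f_n| .
\]
Indeed, this is clear when $u$ and $f$ are exponentials, and the general case follows
by summation. Since $\nu_{-n}=\nu_n$ and $\nu_{n\pm1}\le\nu_n+\nu_1\le C\nu_n$, the affine
map $h\mapsto z'$ is continuous from $X$ to the space with norm $\|\cdot\|_\nu$. The two
terms of \eqref{S} are the imaginary parts of the bilinear expression above, with
$f=z'$ and with $(g,u)=\big(k(\sigma),\overline{z'}\big)$ or
$\big(\sigma^{-\alpha},\kappa(Qh)\overline{z'}\big)$. Hence $S$ is smooth on $B$.

\smallskip
\emph{Invertibility of $L$.} The derivation of \eqref{L} and \eqref{mu} remains valid,
because all the integrands in it are $O(\sigma^{1-\alpha})$ and the boundary terms are
$O(\sigma^{2-\alpha})$. So it suffices to prove $\nu_n\le C\mu_n$, and by \eqref{mu} we may
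assume $n\ge4$. Let
\[
J_n=\int_{\pi/n}^{\pi/2}\eta^{-\alpha}\,d\eta\ \ge\
\int_{\pi/n}^{2\pi/n}\eta^{-\alpha}\,d\eta=c\,n^{\alpha-1}\ge c .
\]
On $[\frac\pi n,\frac\pi2]$ we have $\sin\eta\ge\frac{2\eta}\pi\ge\frac2n$, so the
integrand in \eqref{mu} is at least
$\frac12\sigma^{-2-\alpha}\sin^2\eta\ge c\,\eta^{-\alpha}$. Thus $\mu_n\ge cJ_n$. On the
other hand,
\[
\nu_n\le1+C\int_0^\pi\eta^{-\alpha}\min(n\eta,1)\,d\eta
\le C\big(1+n^{\alpha-1}+J_n\big)\le CJ_n .
\]
Hence $L$ is an isomorphism, and the rest of Section~\ref{s:exist} applies unchanged.
\end{proof}

\end{document}
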